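\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bX}{\mathbf X}
\newcommand{\low}[1]{\|#1\|_{\mathrm{low}}}

\title{Polynomials in independent Wigner and deterministic matrices:\\
a short proof of the theorems of Belinschi and Capitaine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

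\begin{abstract}
We give a short and self-contained proof of two theorems of Belinschi and
Capitaine, under their fourth moment hypothesis. The first says that a
Hermitian polynomial in independent Wigner matrices and deterministic matrices
eventually has no eigenvalue in a gap of its free deterministic equivalent. The
second is the strong asymptotic freeness of Wigner matrices and strongly
convergent deterministic matrices. Acting by multiplication on low-degree
functions of its entries, a truncated Wigner matrix is close to $L+L^*$, where
$L^*BL$ is close to the normalized trace of $B$ for every deterministic matrix
$B$. Both theorems follow from this relation, without linearization,
resolvents, cumulant expansions or comparison with Gaussian matrices.
\end{abstract}

\section{Introduction}

Voiculescu \cite{V} showed that large independent Gaussian matrices are
described by freeness, the notion of independence that he had introduced for
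the study of operator algebras. We first fix the vocabulary that we need;
\cite{VDN} is a general reference.

\begin{itemize}
\item In this paper a \emph{$C^*$-probability space} $(\cA,\tau)$ is a unital
$C^*$-algebra with a faithful tracial state. An example is $M_n(\C)$ with
$\tr=\frac1n\Tr$. By faithfulness,
\begin{equation}\label{faithful}
\|y\|=\lim_{k\to\infty}\tau\big((y^*y)^k\big)^{1/2k}\qquad(y\in\cA),
\end{equation}
and the spectrum of a self-adjoint element is the support of its distribution.
\item A \emph{polynomial} in a tuple $a=(a_1,\dots,a_t)$ always means a
noncommutative polynomial in the $a_u$ and the $a_u^*$. The numbers
$\tau(q(a))$, for $q$ a monomial, are the \emph{moments} of $a$, and together
they form its \emph{distribution}. By \eqref{faithful}, tuples with the same
distribution generate isomorphic $C^*$-algebras.
\item Unital $*$-subalgebras are \emph{free} if $\tau$ vanishes on every
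product of centred elements in which neighbouring factors come from different
subalgebras. A \emph{semicircular system} is a free family of self-adjoint
elements with law $\frac1{2\pi}\sqrt{4-y^2}\,\one_{|y|\le2}\,dy$.
\item Tuples $A_n$ of $n\times n$ matrices \emph{converge strongly} to $a$ if
$\tr P(A_n)\to\tau(P(a))$ and $\|P(A_n)\|\to\|P(a)\|$ for every polynomial $P$.
\end{itemize}

Haagerup and Thorbj{\o}rnsen \cite{HT} proved that independent GUE matrices
converge strongly to a semicircular system. Their theorem was extended to the
real and symplectic Gaussian ensembles by Schultz \cite{Sch}, and to Wigner
matrices by Capitaine and Donati-Martin \cite{CD} and by Anderson \cite{A}. Male
\cite{M} added deterministic matrices in the GUE case. Belinschi and Capitaine
\cite{BC} treated Wigner and deterministic matrices together. They also showed,
in the line of Bai and Silverstein \cite{BS}, that there are no eigenvalues in
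the gaps of a deterministic equivalent. Their proof rests on linearization,
operator-valued subordination, and an expansion of the Stieltjes transform
involving cumulants up to order five.

Other methods have appeared since. For Gaussian matrices there are
interpolation \cite{CGP,BBvH} and the polynomial method \cite{CGvH}.
Brailovskaya and van Handel \cite{BvH} pass from Gaussian to non-Gaussian
matrices by a universality principle, of which Tropp \cite{T} gave a more
elementary proof. To reach the theorems of \cite{BC} along this route, one
combines the intrinsic freeness theorem of \cite{BBvH}, universality,
linearization, a truncation, and Shlyakhtenko's theorem on strong convergence
of free products (the appendix of \cite{M}). Our purpose is to give a direct
proof which keeps only the truncation.

\medskip
We work with the following matrices. The integers $r,t\geq1$ are fixed.

\begin{itemize}
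\item $A_n=(A_n^{(1)},\dots,A_n^{(t)})$ are deterministic $n\times n$ matrices
with $\sup_{n,u}\|A_n^{(u)}\|<\infty$.
\item For $v=1,\dots,r$, $X_n^{(v)}$ is the upper left $n\times n$ corner of an
infinite Hermitian random array $[X^{(v)}_{ij}]_{i,j\ge1}$. The variables
$X_{ij}^{(v)}$, $i<j$, $1\le v\le r$, are independent and centred, with
$\E|X_{ij}^{(v)}|^2=1$. Moreover:
\begin{enumerate}
\item for each $v$ there are a constant $K_v$ and a random variable $Z^{(v)}$
with finite fourth moment such that, for all $y$ and $n$ beyond fixed
thresholds,
\begin{equation}\label{tail}
\frac1{n^2}\sum_{i,j\le n}\PP\big(|X_{ij}^{(v)}|>y\big)
\le K_v\,\PP\big(|Z^{(v)}|>y\big);
\end{equation}
\item $\theta:=\max_v\sup_{i<j}\E|X^{(v)}_{ij}|^3<\infty$.
\end{enumerate}
We write $\bX_n=(X_n^{(1)}/\sqrt n,\dots,X_n^{(r)}/\sqrt n)$.
\end{itemize}

\begin{remark}
In \cite{BC} it is assumed in addition that the real and imaginary parts of
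each off-diagonal entry are independent with equal variances, and that the
diagonal entries are independent, centred and of variance one. We do not need
this. In particular, real symmetric matrices are allowed.
\end{remark}

The following are Theorems 1.1 and 1.2 of \cite{BC}. In both,
$x=(x_1,\dots,x_r)$ is a semicircular system in a $C^*$-probability space
$(\cA,\tau)$.

\begin{theorem}\label{gap}
For each $n$, let $a_n$ be a $t$-tuple in $\cA$ which is free from $x$ and has
the same distribution as $A_n$. Let $P$ be a self-adjoint polynomial, $b\le c$
and $\delta>0$. Suppose that, for all large $n$, the interval
$[b-\delta,c+\delta]$ does not meet the support of the distribution of
$P(x,a_n)$. Then almost surely, for all large $n$, the matrix $P(\bX_n,A_n)$ has
no eigenvalue in $[b,c]$.
\end{theorem}

\begin{theorem}\label{strong}
Suppose that $A_n$ converges strongly to a $t$-tuple $a$ in $\cA$ which is free
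from $x$. Then almost surely, for every polynomial $P$,
\[
\tr P(\bX_n,A_n)\longrightarrow\tau\big(P(x,a)\big)
\qquad\text{and}\qquad
\|P(\bX_n,A_n)\|\longrightarrow\|P(x,a)\|.
\]
\end{theorem}

Both theorems rest on one upper bound.

\begin{lemma}\label{key}
Put $\rho(P)=\limsup_n\|P(x,a_n)\|$ in the setting of Theorem \ref{gap}, and
$\rho(P)=\|P(x,a)\|$ in the setting of Theorem \ref{strong}. In either case,
for every polynomial $P$, almost surely
\[
\limsup_{n\to\infty}\|P(\bX_n,A_n)\|\le\rho(P).
\]
\end{lemma}

Here is the idea of the proof. Write a truncated Wigner matrix as a sum
$\sum_\alpha V_\alpha$ of independent matrices, one for each pair of indices.
Let it act by multiplication on vector-valued functions of its entries, and
let $E_\alpha$ integrate out $V_\alpha$. Moments of order $\log n$, which
control the norm, only involve functions of degree $O(\log n)$. On such
functions the operator $L=\sum_\alpha V_\alpha E_\alpha$ satisfies
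\begin{equation}\label{idea}
\textstyle\sum_\alpha V_\alpha\approx L+L^*,\qquad L^*BL\approx\tr B,
\end{equation}
by the Cauchy--Schwarz inequality. In the free model the same relations hold
exactly. They allow us to move all the $L^*$ to the right of all the $L$, and
this determines the norm of a polynomial up to a factor quadratic in its
degree. Taking powers removes the factor.

\medskip
Several of these ingredients have precedents. The closest work is that of
Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW1}. They
approach matrix concentration by replacing a random matrix with its
multiplication operator, split into creation and annihilation parts; see also
their paper \cite{BKNPW2}. Heidary \cite{He} uses such a representation for
sparse non-Gaussian matrices. We claim no novelty for this point of view.
Cuntz-type relations for large matrices of creation operators occur in physics
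\cite{HS}, and Shlyakhtenko \cite{Sh26} uses them to prove strong convergence
of matrices with $q$-Gaussian entries, $-1<q<1$.

On the free side, the Fock model of Section \ref{free} comes from
\cite{Pi,Sh99}. That the relations \eqref{idea}, when exact, control all norms
is Pimsner's universality theorem \cite{Pi}; it is applied to strong
convergence in the appendix of \cite{M} and in \cite{GK}. We prove the little
that we need of it by a block decomposition of the kind used for Haagerup's
inequality \cite{Ha,Bu,RX}.

What we offer is a complete argument that handles deterministic matrices,
spectral gaps and the hypothesis \eqref{tail} at once. It quotes no result of
random matrix theory, not even the Bai--Yin theorem \cite{BY} or weak
asymptotic freeness. It does not give the expansion of the Stieltjes transform
obtained in \cite{BC}.

Section \ref{truncation} truncates the entries and Section \ref{notations} sets
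up the operators. Section \ref{free} treats the free model. Lemma \ref{key} is
proved in Section \ref{main}, and the two theorems in Sections \ref{proofgap}
and \ref{proofstrong}. The Appendix contains proofs of two standard facts.

\section{Truncation}\label{truncation}

Fix $n$ and $v$, and omit them from the notation for entries. Put $y_{ii}=0$
and, for $i\ne j$,
\[
y_{ij}=X_{ij}\one_{|X_{ij}|\le n^{2/5}}-\mu_{ij},\qquad
\mu_{ij}=\E\big[X_{ij}\one_{|X_{ij}|\le n^{2/5}}\big].
\]
Let $Y_n^{(v)}=n^{-1/2}[y_{ij}]_{i,j\le n}$ and
$Y_n=(Y_n^{(1)},\dots,Y_n^{(r)})$. As $X_{ij}$ is centred, the third moment
bound gives $|\mu_{ij}|\le\theta n^{-4/5}$. It also gives
$\E[|X_{ij}|^2\one_{|X_{ij}|>n^{2/5}}]\le\theta n^{-2/5}$. Thus the variables
$y_{ij}^{(v)}$, $i<j$, are independent and centred, and
\begin{equation}\label{H}
|y_{ij}|\le2n^{2/5},\qquad
1-\varepsilon_n\le\sigma_{ij}^2:=\E|y_{ij}|^2\le1,
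\end{equation}
where $\varepsilon_n=\theta n^{-2/5}+\theta^2n^{-8/5}\to0$.

\begin{lemma}\label{trunc}
Almost surely, $\|X_n^{(v)}/\sqrt n-Y_n^{(v)}\|\to0$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. For large $k$, \eqref{tail} gives
\[
\PP\Big(\max_{i,j\le2^{k+1}}|X_{ij}|>\varepsilon2^{k/2}\Big)
\le K_v4^{k+1}\,\PP\big(|Z^{(v)}|^4>\varepsilon^44^k\big).
\]
This is summable in $k$ because $\E|Z^{(v)}|^4<\infty$. By the Borel--Cantelli
lemma, $\max_{i,j\le n}|X_{ij}|=o(\sqrt n)$ almost surely.

Call an off-diagonal entry of $X_n^{(v)}$ large if its modulus exceeds
$n^{2/5}$. This has probability at most $\theta n^{-6/5}$. So the probability
that some row has eleven large entries is at most
$n\cdot n^{11}(\theta n^{-6/5})^{11}=\theta^{11}n^{-6/5}$, which is summable.
The norm of a Hermitian matrix is at most its largest absolute row sum.
Counting the diagonal entry, at most ten large entries and the $\mu_{ij}$, we
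get almost surely, for large $n$,
\[
\|X_n^{(v)}-\sqrt n\,Y_n^{(v)}\|
\le11\max_{i,j\le n}|X_{ij}|+\theta n^{1/5}=o(\sqrt n).\qedhere
\]
\end{proof}

\section{Notations}\label{notations}

Inner products are linear in the second variable.

\begin{itemize}
\item A \emph{site} is a pair $\alpha=(v,\{i,j\})$ with $1\le v\le r$ and
$1\le i<j\le n$. It carries the variable $y^{(v)}_{ij}$. Let $\cL_n$ be the
$L^2$ space of the joint law of these variables. It is a tensor product with one
factor for each site.

\item $E_\alpha$ is the orthogonal projection of $\cL_n$ that integrates out
the variable at $\alpha$, and $Q_\alpha=1-E_\alpha$. These projections commute.
The \emph{degree operator} is $N=\sum_\alpha Q_\alpha$; its eigenspaces form
the Hoeffding decomposition. For real $k\ge0$, $\Pi_k$ is the spectral
projection of $N$ for $[0,k]$. Constants have degree $0$.

\item $\cH_n=\C^n\otimes\cL_n$. We write its vectors as
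$\xi=(\xi_1,\dots,\xi_n)$ and its operators as $n\times n$ matrices of
operators on $\cL_n$. The operators above act on each coordinate. A bounded
random matrix which is a function of $Y_n$ acts on $\cH_n$ by multiplication.
For such a matrix $F_n$, the symbol $\|F_n\|$ still denotes the random spectral
norm.

\item A sequence $T=(T_n)$ of bounded operators on $\cH_n$ is \emph{banded} if
there is $d\geq1$ such that, for all $n$ and $k$, both $T_n$ and $T_n^*$ map
$\Pi_k\cH_n$ into $\Pi_{k+d}\cH_n$. We then set
\begin{equation}\label{seminorm}
\low T=\sup_{\kappa>0}\limsup_{n\to\infty}\|T_n\Pi_{\kappa\log n}\|
=\sup_{\kappa>0}\limsup_{n\to\infty}
\|\Pi_{\kappa\log n}T_n\Pi_{\kappa\log n}\|.
\end{equation}
The two expressions agree because
$T_n\Pi_{\kappa\log n}=\Pi_{(\kappa+1)\log n}T_n\Pi_{\kappa\log n}$ for large
$n$. We call $T$ \emph{admissible} if it is banded and $\low T<\infty$. We
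write $S\approx T$ if $\low{S-T}=0$.
\end{itemize}

The identity just used and the two forms of \eqref{seminorm} show that
admissible sequences form a $*$-algebra on which $\low\cdot$ is a seminorm,
with
\begin{equation}\label{cstar}
\low{ST}\le\low S\low T,\qquad\low{T^*}=\low T,\qquad\low{T^*T}=\low T^2.
\end{equation}
In particular $\approx$ is compatible with sums, products and adjoints. All
this holds equally for rectangular matrices of fixed size with admissible
entries. A bounded sequence of deterministic matrices $B_n$ is admissible, and
$\low B=\limsup_n\|B_n\|$.

\section{Free creation operators}\label{free}

Let $a$ be a $t$-tuple in a $C^*$-probability space, let $\cB$ be the unital
$C^*$-algebra that it generates, and let $\cK=L^2(\cB,\tau)$. Put
\[
\cF=\bigoplus_{k\ge0}\cF_k,\qquad
\cF_k=\cK\otimes(\C^r\otimes\cK)^{\otimes k},\qquad
\Omega=1\in\cF_0 .
\]
The algebra $\cB$ acts faithfully on $\cF$, by left multiplication on the
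leftmost factor. Define $\ell_v\xi=1\otimes e_v\otimes\xi$, where $(e_v)$ is
the standard basis of $\C^r$. Then
\begin{equation}\label{toeplitz}
\ell_v^*\,b\,\ell_w=\delta_{vw}\,\tau(b)\quad(b\in\cB),\qquad
\ell_v^*\cF_0=0 .
\end{equation}
Put $s_v=\ell_v+\ell_v^*$. The next lemma is standard; its proof is in the
Appendix.

\begin{lemma}\label{fock}
If $x$ is a semicircular system free from $a$, then for every polynomial $P$,
\[
\langle\Omega,P(s,a)\Omega\rangle=\tau(P(x,a))
\qquad\text{and}\qquad\|P(s,a)\|\le\|P(x,a)\|.
\]
\end{lemma}

Fix a polynomial $P$ of degree at most $d$. For $0\le i\le d$, let $W_i$ be the
row whose entries are all the words
\[
q_1\ell_{v_1}q_2\ell_{v_2}\cdots q_i\ell_{v_i},
\]
where $q_1,\dots,q_i$ are monomials in $a$, possibly $1$, of degree at most
$d$. Thus $W_0=(1)$. The row is indexed by formal words, so its length does not
depend on $a$.

Expand $P(\ell+\ell^*,a)$ into words. If a word has a letter $\ell^*$ somewhere
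to the left of a letter $\ell$, it contains a factor $\ell_v^*q\ell_w$ with $q$
a monomial in $a$. Replace the leftmost such factor by the scalar
$\delta_{vw}\tau(q)$, and repeat as long as possible. Collecting terms, we
obtain the first of the identities
\begin{equation}\label{normal}
P(s,a)=\sum_{i,j=0}^dW_i\,B_{ij}(a)\,W_j^*,\qquad W_i^*W_i=G_i(a).
\end{equation}
The second comes from the same rule. Here $G_i(a)$ is a positive semidefinite
scalar matrix, with entries
$\prod_{m=1}^i\delta_{v_mv'_m}\tau(q_m^*q_m')$. The entries of the matrix
$B_{ij}(a)$ are polynomials in $a$ whose coefficients are polynomials in the
moments of $a$. The formulas for $B_{ij}$ and $G_i$ depend only on $P$ and $d$,
so they can be evaluated at any tuple, in particular at $A_n$. Set
\[
M_{ij}(a)=G_i(a)^{1/2}\,B_{ij}(a)\,G_j(a)^{1/2}.
\]
For every matrix $S$ of operators of suitable size,
$\|W_iS\|^2=\|S^*G_iS\|=\|G_i^{1/2}S\|^2$. Using this twice,
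\begin{equation}\label{gram}
\|W_iB_{ij}W_j^*\|=\|G_i^{1/2}B_{ij}W_j^*\|
=\|W_jB_{ij}^*G_i^{1/2}\|=\|M_{ij}\|.
\end{equation}

\begin{lemma}\label{blocks}
If $x$ is a semicircular system free from $a$, then
\[
\tau(B_{00}(a))=\tau(P(x,a))\qquad\text{and}\qquad
\|M_{ij}(a)\|\le2\|P(x,a)\|\quad(0\le i,j\le d).
\]
\end{lemma}

\begin{proof}
Let $T_{ij}=W_iB_{ij}W_j^*$. It vanishes on $\cF_k$ for $k<j$, and maps $\cF_k$
into $\cF_{k+i-j}$ for $k\ge j$. So only $T_{00}$ contributes to
$\langle\Omega,P(s,a)\Omega\rangle$, and Lemma \ref{fock} gives the first
claim.

All our operators act at the left end of a tensor. Hence, writing
$\cF_{k+1}=\cF_k\otimes(\C^r\otimes\cK)$,
\begin{equation}\label{shift}
T_{ij}|_{\cF_{k+1}}=T_{ij}|_{\cF_k}\otimes1\qquad(k\ge j).
\end{equation}
Different $\cF_k$ have orthogonal images under $T_{ij}$, so
$\|T_{ij}\|=\|T_{ij}|_{\cF_j}\|$. Let $P_{[i,j]}:\cF_j\to\cF_i$ be the
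$(i,j)$ block of $P(s,a)$. By \eqref{normal},
\[
P_{[i,j]}=\sum_{m=0}^{\min(i,j)}T_{i-m,j-m}|_{\cF_j}.
\]
By \eqref{shift}, the terms with $m\ge1$ add up to $P_{[i-1,j-1]}\otimes1$
(read as $0$ if $ij=0$). Therefore
\[
\|T_{ij}\|=\|P_{[i,j]}-P_{[i-1,j-1]}\otimes1\|\le2\|P(s,a)\|.
\]
Now use \eqref{gram} and Lemma \ref{fock}.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{main}

\subsection{The creation part of a Wigner matrix}

For $i\neq j$ and $\alpha=(v,\{i,j\})$, define an operator on $\cL_n$ by
$c_{ij}^{(v)}=y_{ij}^{(v)}E_\alpha$. Put $c^{(v)}_{ii}=0$ and
\[
L_v=n^{-1/2}\,[c_{ij}^{(v)}]_{i,j\le n}.
\]
We omit the superscript $v$ when it is fixed. The operator $c_{ij}$ acts only
on the tensor factor $\alpha$. Since $y_{ij}$ is centred,
$c_{ij}=Q_\alpha c_{ij}E_\alpha$. So $c_{ij}$ raises the degree by exactly one,
and $L_v$ is banded. Also $c_{ij}^*c_{ij}=\sigma_{ij}^2E_\alpha$, whence
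$\|c_{ij}\|\le1$ and $c_{ij}c_{ij}^*\le Q_\alpha$. Each site corresponds to two
ordered pairs, so
\begin{equation}\label{number}
\sum_{i,j}\|c_{ij}^*\psi\|^2\le2\langle\psi,N\psi\rangle\le2k\|\psi\|^2
\qquad(\psi\in\Pi_k\cL_n).
\end{equation}

\begin{lemma}\label{relations}
The sequences $L_v$ and $Y_n^{(v)}$ are admissible. For every bounded sequence
of deterministic matrices $B=B_n\in M_n(\C)$,
\[
Y_n^{(v)}\approx L_v+L_v^*\qquad\text{and}\qquad
L_v^*BL_w\approx\delta_{vw}\tr B .
\]
\end{lemma}

\begin{proof}
For $\alpha=(v,\{i,j\})$, let $V_\alpha$ be the matrix obtained from
$Y_n^{(v)}$ by keeping only the entries $(i,j)$ and $(j,i)$. Summing over the
sites with first component $v$, we have $Y_n^{(v)}=\sum V_\alpha$ and
$L_v=\sum V_\alpha E_\alpha$. Since $E_\alpha V_\alpha E_\alpha=0$,
\[
Y_n^{(v)}=L_v+L_v^*+D,\qquad D=\sum Q_\alpha V_\alpha Q_\alpha .
\]
The self-adjoint operator $D$ commutes with $N$. By \eqref{H},
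$\|V_\alpha\|\le2n^{-1/10}$, so $\pm D\le2n^{-1/10}N$. Hence
$\|D\Pi_k\|\le2kn^{-1/10}$ and $D\approx0$.

For the second relation, write $c=c^{(v)}$ and $\tilde c=c^{(w)}$, and take unit
vectors $\xi,\eta\in\Pi_k\cH_n$. Then
\[
n\,\langle\xi,L_v^*BL_w\eta\rangle
=\sum_{i,j,l,m}B_{il}\,\langle\xi_j,c_{ij}^*\tilde c_{lm}\eta_m\rangle .
\]
Substitute
$c_{ij}^*\tilde c_{lm}=\tilde c_{lm}c_{ij}^*+[c_{ij}^*,\tilde c_{lm}]$. For the
first term, we bound the sum over $i,l$ using the norm of $B$, and then apply
the Cauchy--Schwarz inequality in $j,m$ and \eqref{number}:
\[
\Big|\sum_{j,m}\sum_{i,l}B_{il}
\langle\tilde c_{lm}^*\xi_j,c_{ij}^*\eta_m\rangle\Big|
\le\|B\|\Big(\sum_{j,l,m}\|\tilde c_{lm}^*\xi_j\|^2\Big)^{1/2}
\Big(\sum_{m,i,j}\|c_{ij}^*\eta_m\|^2\Big)^{1/2}\le2k\|B\|.
\]
The commutator vanishes unless the two sites coincide, that is, unless $v=w$,
$i\ne j$, and $(l,m)$ is $(j,i)$ or $(i,j)$. So assume $v=w$.

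The terms with $(l,m)=(j,i)$ contribute at most
\[
2\sum_{i,j}|B_{ij}|\,\|\xi_j\|\,\|\eta_i\|
\le2\Big(\sum_{i,j}|B_{ij}|^2\Big)^{1/2}\le2\sqrt n\,\|B\|.
\]
For $(l,m)=(i,j)$ and $\alpha=(v,\{i,j\})$, we have
$[c_{ij}^*,c_{ij}]=\sigma_{ij}^2-R_{ij}$, where
$R_{ij}=\sigma_{ij}^2Q_\alpha+c_{ij}c_{ij}^*$ satisfies
$0\le R_{ij}\le2Q_\alpha$. For fixed $j$ the sites $\alpha$ are distinct, so
the $R_{ij}$ contribute at most
\[
2\|B\|\sum_j\sum_{i\ne j}\|Q_\alpha\xi_j\|\,\|Q_\alpha\eta_j\|
\le2k\|B\|\sum_j\|\xi_j\|\,\|\eta_j\|\le2k\|B\|.
\]
What remains is
$\sum_j\langle\xi_j,\eta_j\rangle\sum_{i\ne j}\sigma_{ij}^2B_{ii}$. By
\eqref{H}, it differs from $\langle\xi,\eta\rangle\Tr B$ by at most
$(1+n\varepsilon_n)\|B\|$. Altogether, for all $v$ and $w$,
\[
\big\|\Pi_k\,(L_v^*BL_w-\delta_{vw}\tr B)\,\Pi_k\big\|
\le\Big(\frac{4k+2\sqrt n+1}{n}+\varepsilon_n\Big)\|B\|,
\]
which tends to $0$ for $k=\kappa\log n$. Taking $B=I_n$ gives $\low{L_v}=1$, so
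$L_v$ and $Y_n^{(v)}$ are admissible.
\end{proof}

\subsection{From low-degree estimates to norms}

\begin{lemma}\label{moment}
Let $F_n$ be bounded $n\times n$ random matrices, functions of $Y_n$, whose
multiplication operators form an admissible sequence $F$. Then almost surely
$\limsup_n\|F_n\|\le3\low F$.
\end{lemma}

\begin{proof}
Let $d$ be as in the definition of a banded sequence, let
$p=\lceil\log n\rceil$, and fix $\lambda>\low F$. The vectors $e_i\otimes1$
have degree $0$, and each factor $F_n$ or $F_n^*$ raises the degree by at most
$d$. Hence, for large $n$,
\[
\E\|F_n\|^{2p}\le\E\Tr(F_n^*F_n)^p
=\sum_{i=1}^n\big\langle e_i\otimes1,(F_n^*F_n)^p(e_i\otimes1)\big\rangle
\le n\,\|\Pi_{2pd}F_n\Pi_{2pd}\|^{2p}\le n\lambda^{2p}.
\]
By Markov's inequality, $\PP(\|F_n\|>3\lambda)\le n9^{-p}\le n^{1-\log9}$. This
is summable since $\log9>2$. Apply the Borel--Cantelli lemma and let $\lambda$
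decrease to $\low F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $P$ have degree at most $d$, and let $\widehat W_i$ be the row $W_i$ with
$(L,A_n)$ in place of $(\ell,a)$. The derivation of \eqref{normal} used only
$s_v=\ell_v+\ell_v^*$ and $\ell_v^*q\ell_w=\delta_{vw}\tau(q)$, finitely many
times. By Lemma \ref{relations}, the same steps give
\begin{equation}\label{normalhat}
P(Y_n,A_n)\approx\sum_{i,j=0}^d\widehat W_i\,B_{ij}(A_n)\,\widehat W_j^*,
\qquad\widehat W_i^*\widehat W_i\approx G_i(A_n).
\end{equation}
By \eqref{cstar}, the computation \eqref{gram} is valid for $\low\cdot$. Thus
\[
\low{\widehat W_iB_{ij}(A_n)\widehat W_j^*}=\limsup_n\|M_{ij}(A_n)\|.
\]

We claim that this is at most $2\rho(P)$. In the setting of Theorem \ref{gap},
$A_n$ and $a_n$ have the same distribution, so Lemma \ref{blocks} gives
$\|M_{ij}(A_n)\|=\|M_{ij}(a_n)\|\le2\|P(x,a_n)\|$. In the setting of Theorem
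\ref{strong}, the moments of $A_n$ converge to those of $a$. So $M_{ij}(A_n)$
is a matrix of polynomials in $A_n$, of fixed size and degree, whose
coefficients converge to those of $M_{ij}(a)$. Lemmas \ref{amplify} and
\ref{blocks} then give
$\limsup_n\|M_{ij}(A_n)\|\le\|M_{ij}(a)\|\le2\|P(x,a)\|$.

Summing over $i,j$ and using Lemma \ref{moment}, we obtain almost surely
\[
\limsup_n\|P(Y_n,A_n)\|\le6(d+1)^2\rho(P).
\]
Apply this to $(P^*P)^k$, which has degree at most $2kd$ and satisfies
$\rho((P^*P)^k)=\rho(P)^{2k}$. Almost surely, for every $k$,
\[
\limsup_n\|P(Y_n,A_n)\|\le\big(6(2kd+1)^2\big)^{1/2k}\rho(P).
\]
Letting $k\to\infty$ proves the lemma with $Y_n$ in place of $\bX_n$. In
particular $\sup_n\|Y_n^{(v)}\|<\infty$ almost surely. Lemma \ref{trunc}
therefore implies that
\begin{equation}\label{transfer}
\|P(\bX_n,A_n)-P(Y_n,A_n)\|\longrightarrow0\qquad\text{almost surely},
\end{equation}
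which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{proofgap}

Since $\|a_n^{(u)}\|=\|A_n^{(u)}\|$, there is $R$ such that $[-R,R]$ contains
$[b,c]$ and the spectra of all the $P(x,a_n)$. By the Weierstrass theorem there
is a real polynomial $h$ with
\[
h\ge2\ \text{ on }[b,c],\qquad
|h|\le1\ \text{ on }[-R,R]\setminus(b-\delta,c+\delta).
\]
The hypothesis gives $\|h(P(x,a_n))\|\le1$ for large $n$. By Lemma \ref{key}
applied to $h(P)$, almost surely $\|h(P(\bX_n,A_n))\|<2$ for large $n$. This
excludes an eigenvalue of $P(\bX_n,A_n)$ in $[b,c]$. \qed

\section{Proof of Theorem \ref{strong}}\label{proofstrong}

By Lemma \ref{key}, the norms of the matrices in $\bX_n$ are almost surely
bounded. Approximating the coefficients by elements of $\mathbb Q+i\mathbb Q$,
we may therefore treat one polynomial $P$ at a time.

\medskip\noindent\textbf{Step 1: traces.}
For an operator $T$ on $\cH_n$, let
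$\Phi(T)=I_n\otimes\frac1n\sum_mT_{mm}$. The map $\Phi$ preserves adjoints and
admissibility, and $\low{\Phi(T)}\le\low T$. It sends multiplication by a
random matrix $F_n$ to multiplication by $(\tr F_n)I_n$.

Let $S$ be admissible, and let $B=B_n$ be deterministic and bounded. We claim
that $\Phi(SL_v^*B)\approx0$. Take unit vectors $\phi,\psi\in\Pi_k\cL_n$. By
\eqref{number},
\[
\frac1n\sum_m\|L_v^*B(e_m\otimes\psi)\|^2
=\frac1{n^2}\sum_{j,m}\Big\|\sum_iB_{im}c_{ij}^*\psi\Big\|^2
\le\frac{\|B\|^2}{n^2}\sum_{i,j}\|c_{ij}^*\psi\|^2\le\frac{2k\|B\|^2}{n^2}.
\]
The claim follows, since by the Cauchy--Schwarz inequality
\[
\Big|\frac1n\sum_m\big\langle e_m\otimes\phi,SL_v^*B(e_m\otimes\psi)\big\rangle\Big|
\le\|S^*\Pi_k\|\,\|B\|\,\frac{\sqrt{2k}}n .
\]

In \eqref{normalhat}, each term with $(i,j)\ne(0,0)$ is a finite sum of
operators of the form $SL_v^*B$ or of their adjoints. Hence
$\Phi(P(Y_n,A_n))\approx\tr B_{00}(A_n)$. Lemma \ref{moment}, applied to
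$F_n=\big(\tr P(Y_n,A_n)-\tr B_{00}(A_n)\big)I_n$, shows that $F_n\to0$ almost
surely. The moments of $A_n$ converge, so by Lemma \ref{blocks},
\[
\tr B_{00}(A_n)\longrightarrow\tau(B_{00}(a))=\tau(P(x,a)).
\]
With \eqref{transfer}, this gives $\tr P(\bX_n,A_n)\to\tau(P(x,a))$ almost
surely.

\medskip\noindent\textbf{Step 2: norms.}
The upper bound is Lemma \ref{key}. For the lower bound, Step 1 gives almost
surely, for every $k$,
\[
\liminf_n\|P(\bX_n,A_n)\|^{2k}\ge\lim_n\tr(P^*P)^k(\bX_n,A_n)
=\tau\big((P^*P)^k(x,a)\big).
\]
Take $2k$-th roots, let $k\to\infty$, and use \eqref{faithful}. \qed

\section{Appendix}

\subsection{The Fock model}

\begin{proof}[Proof of Lemma \ref{fock}]
We use the state $\langle\Omega,\cdot\,\Omega\rangle$, which restricts to
$\tau$ on $\cB$. The vectors $\ell_{v_1}\cdots\ell_{v_k}\Omega$ span a copy of
the full Fock space over $\C^r$, on which the $\ell_v$ and $\ell_v^*$ act as
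the usual creation and annihilation operators. The sums $\ell_v+\ell_v^*$ of
these operators form a semicircular system in the vacuum state
\cite[Section 2.6]{VDN}.

Next we check freeness from $\cB$. The centred elements of the unital
$*$-algebra generated by the $\ell_v$ are spanned by the nonempty words
$\ell_{v_1}\cdots\ell_{v_i}\ell_{w_1}^*\cdots\ell_{w_j}^*$. Consider a nonzero
alternating product of such words and centred elements of $\cB$, with at least
one word. By \eqref{toeplitz}, every letter $\ell$ in it precedes every letter
$\ell^*$. If some $\ell^*$ occurs, the product annihilates $\cF_0$. If none
occurs, its range is orthogonal to $\cF_0$. In both cases its expectation is
zero. So $s$ is free from $\cB$, and $(s,a)$ has the same distribution as
$(x,a)$.

Finally, for $b_0,\dots,b_k\in\cB$, the vector
$b_0s_{v_1}b_1\cdots s_{v_k}b_k\Omega$ equals
$b_0\otimes e_{v_1}\otimes\dots\otimes e_{v_k}\otimes b_k$ modulo
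$\bigoplus_{m<k}\cF_m$. By induction on $k$, the vectors $R(s,a)\Omega$, for
$R$ a polynomial, are dense in $\cF$. On these vectors,
\[
\|P(s,a)R(s,a)\Omega\|^2=\tau\big((R^*P^*PR)(x,a)\big)
\le\|P(x,a)\|^2\,\|R(s,a)\Omega\|^2.\qedhere
\]
\end{proof}

\subsection{Matrices of polynomials}

\begin{lemma}\label{amplify}
If $A_n$ converges strongly to $a$, then $\limsup_n\|M(A_n)\|\le\|M(a)\|$ for
every fixed rectangular matrix $M$ of polynomials.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the $C^*$-algebra of bounded sequences $B_n\in M_n(\C)$,
modulo those that tend to $0$ in norm. The norm of a matrix over $\mathcal C$
is the upper limit of the norms of a representing sequence. By strong
convergence, $q(a)\mapsto(q(A_n))_n$ extends to a $*$-homomorphism
$\cB\to\mathcal C$. Applied entrywise to square matrices it is again a
$*$-homomorphism, hence a contraction. Pad $M$ with zeros to make it square.
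\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} G. W. Anderson. Convergence of the largest singular value of a
polynomial in independent Wigner matrices. \emph{Ann. Probab.} 41 (2013),
2103--2181.

\bibitem{BS} Z. D. Bai and J. W. Silverstein. No eigenvalues outside the
support of the limiting spectral distribution of large-dimensional sample
covariance matrices. \emph{Ann. Probab.} 26 (1998), 316--345.

\bibitem{BY} Z. D. Bai and Y. Q. Yin. Necessary and sufficient conditions for
almost sure convergence of the largest eigenvalue of a Wigner matrix.
\emph{Ann. Probab.} 16 (1988), 1729--1741.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix
concentration inequalities and free probability. \emph{Invent. Math.} 234
(2023), 419--487.

\bibitem{BKNPW1} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and
R. Wang. Matrix concentration and equivalent operators on Fock spaces.
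arXiv:2610.01982 (2026).

\bibitem{BKNPW2} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and
R. Wang. Convergence of Kikuchi matrices to $\Gamma$-independent and
$q$-Gaussian limits. arXiv:2610.02008 (2026).

\bibitem{BC} S. T. Belinschi and M. Capitaine. Spectral properties of
polynomials in independent Wigner and deterministic matrices.
\emph{J. Funct. Anal.} 273 (2017), 3901--3963.

\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix
concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024), 1734--1838.

\bibitem{Bu} A. Buchholz. Norm of convolution by operator-valued functions on
free groups. \emph{Proc. Amer. Math. Soc.} 127 (1999), 1671--1682.

\bibitem{CD} M. Capitaine and C. Donati-Martin. Strong asymptotic freeness for
Wigner and Wishart matrices. \emph{Indiana Univ. Math. J.} 56 (2007), 767--803.

\bibitem{CGvH} C.-F. Chen, J. Garza-Vargas and R. van Handel. A new approach to
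strong convergence II. The classical ensembles. arXiv:2412.00593 (2024).

\bibitem{CGP} B. Collins, A. Guionnet and F. Parraud. On the operator norm of
non-commutative polynomials in deterministic matrices and iid GUE matrices.
\emph{Camb. J. Math.} 10 (2022), 195--260.

\bibitem{GK} D. Gao and S. Kunnawalkam Elayavalli. Toeplitz exactness for
strong convergence. arXiv:2604.14106 (2026).

\bibitem{Ha} U. Haagerup. An example of a non nuclear $C^*$-algebra, which has
the metric approximation property. \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen. A new application of random
matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group.
\emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HS} M. B. Halpern and C. Schwartz. The algebras of large $N$ matrix
mechanics. arXiv:hep-th/9809197 (1998).

\bibitem{He} D. Heidary. SparseStack is an optimal oblivious subspace
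embedding. arXiv:2609.02978 (2026).

\bibitem{M} C. Male. The norm of polynomials in large random and deterministic
matrices, with an appendix by D. Shlyakhtenko.
\emph{Probab. Theory Related Fields} 154 (2012), 477--532.

\bibitem{Pi} M. V. Pimsner. A class of $C^*$-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\mathbb Z$. In \emph{Free
Probability Theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{RX} \'E. Ricard and Q. Xu. Khintchine type inequalities for reduced
free products and applications. \emph{J. Reine Angew. Math.} 599 (2006), 27--59.

\bibitem{Sch} H. Schultz. Non-commutative polynomials of independent Gaussian
random matrices. The real and symplectic cases.
\emph{Probab. Theory Related Fields} 131 (2005), 261--309.

\bibitem{Sh99} D. Shlyakhtenko. $A$-valued semicircular systems.
\emph{J. Funct. Anal.} 166 (1999), 1--47.

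\bibitem{Sh26} D. Shlyakhtenko. Failure of strong convergence of matrices with
fermionic entries. arXiv:2606.28648 (2026).

\bibitem{T} J. A. Tropp. Universality laws for random matrices via exchangeable
counterparts. arXiv:2603.05803 (2026).

\bibitem{V} D. V. Voiculescu. Limit laws for random matrices and free products.
\emph{Invent. Math.} 104 (1991), 201--220.

\bibitem{VDN} D. V. Voiculescu, K. J. Dykema and A. Nica. \emph{Free Random
Variables}. CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}
\end{document}
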